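\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ti}{\tau^{\mathrm{int}}}
\newcommand{\tn}{\tau^{\mathrm{non}}}
\newcommand{\STV}{\mathrm{STV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Decisive Margins for Locally Private Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally private protocol can identify the winner of an election only if the margin of victory is large enough. Hillebrand, Manurangsi, Suppakitpaisarn and Vajanopath bounded the required margin for five voting rules and left four gaps. We close all four up to logarithmic factors, for every number $n$ of voters and $m$ of candidates. With interaction and privacy budget $\eps$, the optimal margin is $\sqrt{mn}/\eps$ for Condorcet, and $m\sqrt n/\eps$ for Maximin and Single Transferable Vote (STV), capped at $n$. For STV this improves both the previous upper bound and the previous lower bound by a factor of $m$. Without interaction, the optimal margin for STV is determined by a factorization norm of the set disjointness matrix. For large electorates it is $(2/\sqrt3)^m\sqrt n/\eps$, where the dependence on $m$ was previously known to lie between $2^{\Omega(\sqrt m)}$ and $2^{m/2}$.
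\end{abstract}

\section{Introduction}

Under local differential privacy (LDP), voters randomize their own messages, so nobody has to be trusted with the ballots~\cite{KLNRS}. The noise makes it impossible to call a close election. Hillebrand et al.~\cite{HMSV} measure this loss by the \emph{decisive margin}: the margin of victory from which a private protocol returns the true winner with good probability.

They obtain matching bounds in the central model. In the local model their bounds match for Plurality and Plurality with Runoff, and for non-interactive Condorcet and Maximin. Four cases remain, and they pose closing these gaps as open problems. In the interactive model, none of their lower bounds grows with the number of candidates.

\paragraph{Our contributions.} We answer the following question in all four cases.
\begin{quote}
\emph{How does the optimal decisive margin in the local model depend on the number of candidates?}
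\end{quote}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\hline
\textbf{Setting} & \textbf{Lower bound \cite{HMSV}} & \textbf{Upper bound \cite{HMSV}} & \textbf{This paper}\\
\hline
Interactive Condorcet & $\sqrt n$ & $\sqrt{mn}$ & $\sqrt{mn}$\\
Interactive Maximin & $\sqrt n$ & $m\sqrt n$ & $m\sqrt n$\\
Interactive STV & $\sqrt n$ & $m^2\sqrt n$ & $m\sqrt n$\\
Non-interactive STV & $2^{\Omega(\sqrt m)}\sqrt n$ & $2^{m/2}\sqrt n$ & $(2/\sqrt3)^m\sqrt n$\\
\hline
\end{tabular}
\caption{Decisive margins for large $n$, omitting $\eps$ and logarithmic factors. Each entry of the last column is both an upper and a lower bound.}
\label{tab:summary}
\end{table}

Table~\ref{tab:summary} shows the answers for large electorates, and the next theorem covers all sizes. We write $\ti_r$ and $\tn_r$ for the optimal decisive margin of rule $r$ with and without interaction. Let $W_d$ be the disjointness matrix, $W_d(y,x)=\mathbf 1[x\cap y=\emptyset]$ for $x,y\subseteq[d]$. With $\gamma_2$ the factorization norm and $\|\cdot\|_\infty$ the largest absolute entry, put
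\[
\rho_d(N)=\min_{W'}\Big\{\|W_d-W'\|_\infty+\frac{\gamma_2(W')}{N}\Big\}.
\]

\begin{theorem}\label{thm:main}
There is a constant $\eps_0>0$ such that, for all $m,n\ge2$ and $0<\eps\le\eps_0$,
\begin{align*}
\ti_{\mathrm{Condorcet}}&=\tilde\Theta\big(\min\{n,\sqrt{mn}/\eps\}\big),\\
\ti_{\mathrm{Maximin}},\ \ti_{\STV}&=\tilde\Theta\big(\min\{n,m\sqrt n/\eps\}\big),\\
\tn_{\STV}&=\tilde\Theta\big(n\,\rho_m(\eps\sqrt n)\big).
\end{align*}
The quantity $n\rho_m(\eps\sqrt n)$ equals $(2/\sqrt3)^m\sqrt n/\eps$ if $\eps^2n\ge2^m$. If $1\le\eps^2n\le2^m$, it is $n\cdot2^{-\Theta(\log^2(\eps^2n)/m)}$ up to a constant factor.
\end{theorem}

Our main algorithmic contribution is the interactive STV protocol. Earlier analyses add up the score errors of all rounds~\cite{BD,HMSV}. We show that the same added voters can repair many rounds, and design a protocol whose errors can be repaired in this way. It uses binary-tree counters~\cite{DNPR,CSS}, which Erlingsson et al.~\cite{EFMRTT} applied to local data that changes only a few times. An STV vote may be transferred $m-1$ times, and we handle this with random thresholds and with weight doubling in the style of Clarkson~\cite{Clarkson}.

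The interactive lower bounds hold for fully interactive protocols and constant failure probability. The one for Condorcet comes from the observation that the rule contains private selection, whose hardness is well understood~\cite{Ullman,DR}. Maximin needs a direct-sum argument over many selection problems. Both use a form of the cut-and-paste property of protocols~\cite{BJKS,BGMNW}. For STV we combine a fault-tolerant election with moment matching. Issartel~\cite{Issartel} recently developed moment matching for non-interactive and sequentially interactive LDP; we prove the fully interactive version that we need.

For non-interactive STV we adapt the approximate factorization mechanism and the duality argument of Edmonds, Nikolov and Ullman~\cite{ENU}. The constant $2/\sqrt3$ was found by Matou\v sek, Nikolov and Talwar~\cite{MNT} for releasing all marginals in the central model. Here it governs the cost of publishing a single candidate.

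\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:non} and~\ref{sec:int} treat the non-interactive and interactive models and sketch the arguments. The appendices contain the full proofs.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $\tilde O,\tilde\Omega,\tilde\Theta$ hide powers of $\log(mn)$.

\subsection{Voting}

A profile consists of $n$ rankings of $m$ candidates. The \emph{pairwise margin} of $a$ over $b$ is the number of voters preferring $a$ minus the number preferring $b$. Condorcet selects the candidate whose pairwise margins are all positive, or $\bot$ if there is none. Maximin selects a candidate whose smallest pairwise margin is largest. In each round of STV, every voter \emph{supports} her favorite active candidate, the \emph{score} of a candidate is its number of supporters, and a candidate of least score is eliminated. The last active candidate wins. Ties follow a fixed order.

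The \emph{margin of victory} (MoV) is the least number of rankings that must be replaced to alter the outcome. An algorithm is \emph{$(\tau,\gamma)$-useful} if, on every profile of MoV at least $\tau$, it returns the true outcome with probability at least $1-\gamma$.

\subsection{Local Differential Privacy}

We use the models of~\cite{HMSV}. In an interactive protocol, the aggregator repeatedly chooses voters and randomizers based on the transcript so far, and may query a voter many times. The protocol is $\eps$-LDP if replacing one ranking changes the probability of every transcript event by a factor of at most $e^\eps$. In a non-interactive protocol, each voter sends one message through a randomizer fixed in advance.

We define $\ti_r$ (respectively $\tn_r$) as the least positive integer $\tau$ for which some interactive (respectively non-interactive) $\eps$-LDP protocol is $(\tau,1/6)$-useful. Thus $\ti_r\le\tn_r\le n+1$. We rely on two known results.

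\begin{lemma}[\cite{DJW}, as stated in \cite{HMSV}]\label{lem:djw}
For $\eps\le1$, vectors of Euclidean norm at most $r$ have an unbiased $\eps$-LDP randomizer whose error in each unit direction is sub-Gaussian with parameter $O(r/\eps)$.
\end{lemma}

\begin{lemma}[\cite{HMSV}]\label{lem:known}
For $\eps\le1$, we have $\ti_{\mathrm{Condorcet}}=\tilde O(\sqrt{mn}/\eps)$ and $\tn_{\mathrm{Maximin}}=\tilde O(m\sqrt n/\eps)$. For $\eps$ below an absolute constant, Condorcet, Maximin and STV all satisfy $\ti_r=\Omega(\min\{n,\sqrt n/\eps\})$.
\end{lemma}

The lower bound is proved there for two candidates. It extends to any $m$ by ranking the other candidates last, which lowers the MoV by at most one, since all three rules elect a candidate with a strict majority of first places.

\subsection{The Factorization Norm}

The norm $\gamma_2(W)$ is the least $g$ such that $W(y,x)=\ip{u_y}{v_x}$ with all $\|u_y\|_2\le g$ and $\|v_x\|_2\le1$. It dominates $\|W\|_\infty$ and is submultiplicative under tensor products. Its dual unit ball consists of the matrices
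\begin{equation}\label{eq:dualform}
U(y,x)=\sqrt{\mu_y\nu_x}\,Z(y,x),
\end{equation}
where $\mu,\nu$ are probability vectors and $Z$ has operator norm $\|Z\|\le1$~\cite{LSS}. Since $\rho_d(N)$ is an infimal convolution of two norms, duality gives
\begin{equation}\label{eq:dual}
\rho_d(N)=\max\Big\{\ip{U}{W_d}:\ \textstyle\sum_{y,x}|U(y,x)|\le1,\ U\text{ has the form \eqref{eq:dualform} with }\|Z\|\le1/N\Big\}.
\end{equation}
Directly from the definition, $\rho_d(N)$ is nondecreasing in $d$, nonincreasing in $N$, and lies between $\min\{1,1/N\}$ and $1$.

\section{Non-Interactive Local Differential Privacy}\label{sec:non}

\paragraph{Upper bound.} A voter supports $c$ among the active set $S$ exactly when $S$ is disjoint from the set of candidates she prefers to $c$. A factorization of an approximation to $W_m$ therefore estimates every STV score from a single release.

\begin{theorem}\label{thm:non-upper}
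For $\eps\le1$ and $\gamma\in(0,1/2)$, some non-interactive $\eps$-LDP protocol for STV is $(\tau,\gamma)$-useful with $\tau=O\big(m^2\sqrt{\log(1/\gamma)}\cdot n\rho_m(\eps\sqrt n)\big)$.
\end{theorem}

\paragraph{Lower bound.} The same quantity is necessary, even for constant failure probability.

\begin{theorem}\label{thm:non-lower}
For $\eps\le\eps_0$ and $1\le d\le m-3$, we have $\tn_{\STV}=\Omega\big(\frac nd\,\rho_d(\eps\sqrt n)\big)$.
\end{theorem}

\paragraph{Proof sketch.} An optimal solution of~\eqref{eq:dual} yields a set $y$ and two distributions of sets $x$. The randomizers cannot tell the distributions apart, but the probabilities of $x\cap y=\emptyset$ differ. As in the marginal reduction of~\cite{HMSV}, fixed voters keep the candidates of $y$ active until this probability decides the election.\hfill$\square$

\medskip
It remains to evaluate $\rho_d$.

\begin{lemma}\label{lem:rho}
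There are constants $c,C>0$ such that, for $d\ge1$ and $N\ge1$:
\begin{enumerate}
\item[(a)] $\min\{(6/7)^d,(2/\sqrt3)^d/N\}\le\rho_d(N)\le(2/\sqrt3)^d/N$, and $\rho_{d+1}(N)\le2\rho_d(N)$;
\item[(b)] $\rho_d(N)\ge c\,2^{-C\log^2N/d}$;
\item[(c)] $\rho_d(N)\le C\,2^{-c\log^2N/d}$ if $N\le2^d$.
\end{enumerate}
\end{lemma}

These statements give the non-interactive part of Theorem~\ref{thm:main}. Put $d_0=\lceil\log^2n\rceil$. If $m\le d_0+3$, powers of $m$ are polylogarithmic in $n$. Then Theorem~\ref{thm:non-upper} is matched by Theorem~\ref{thm:non-lower} with $d=m-3$, or by Lemma~\ref{lem:known} when $m\le3$. If $m>d_0+3$, then $\rho_m(\eps\sqrt n)\ge\rho_{d_0}(\eps\sqrt n)=\Omega(1)$ by~(b), and Theorem~\ref{thm:non-lower} with $d=d_0$ gives $\tn_{\STV}=\tilde\Theta(n)$. Finally, the two bounds in~(a) coincide once $N^2\ge(49/27)^d$, and in particular once $N^2\ge2^d$.

\section{Interactive Local Differential Privacy}\label{sec:int}

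\subsection{STV}

\begin{theorem}\label{thm:int-upper}
For $\eps\le1$ and $\gamma\in(0,1/2)$, some polynomial-time interactive $\eps$-LDP protocol for STV is $(\tau,\gamma)$-useful with
\[
\tau=O\Big(\frac{m\sqrt n}{\eps}\log^9n\,\log\frac1\gamma\Big).
\]
\end{theorem}

\paragraph{Proof sketch.} Each round has a threshold that active candidates are supposed to reach. A candidate's \emph{deficit} is the threshold minus its true score. We may keep a candidate with a large deficit, as long as we later eliminate it when its deficit is nearly the largest it has ever been. Added voters then cover the deficit, and move on to other candidates afterwards. The number of added voters is thus governed by the total deficit at one time, not by the sum over all rounds.

To find such a moment, each candidate passes through $O(\log\log n)$ stages of increasing precision, with random boundaries. Few voters arrive during the precise stages, which are the ones that cost privacy. A voter who has paid for precision doubles her weight, and candidates with heavy supporters are allowed larger deficits. The total weight stays $\tilde O(m\sqrt n/\eps)$. This bounds both the total deficit and the number of voters who exhaust their budget.\hfill$\square$

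\subsection{Lower Bounds}

\begin{theorem}\label{thm:int-lower}
For $\eps\le\eps_0$,
\begin{enumerate}
\item[(a)] $\ti_{\mathrm{Condorcet}}=\Omega(\min\{n,\sqrt{mn}/\eps\})$;
\item[(b)] $\ti_{\mathrm{Maximin}}=\Omega(\min\{n,m\sqrt n/\eps\})$;
\item[(c)] $\ti_{\STV}=\tilde\Omega(\min\{n,m\sqrt n/\eps\})$.
\end{enumerate}
\end{theorem}

\paragraph{Proof sketch.} For Condorcet, one hidden candidate has a small advantage. For Maximin, each of $\Theta(m)$ candidates, except the winner, narrowly loses to a hidden opponent, and a protocol must divide its information among $\Theta(m^2)$ pairs. For STV, we set up $\Theta(m)$ contests, each decided by about $\sqrt n/\eps$ votes. Moment matching hides which side wins most of them, and a layered election turns that majority into a stable winner.\hfill$\square$

\medskip
Theorems~\ref{thm:int-upper} and~\ref{thm:int-lower}, with Lemma~\ref{lem:known}, complete the proof of Theorem~\ref{thm:main}.

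\section{Conclusion}

Every local entry in the summary table of~\cite{HMSV} is now tight up to logarithmic factors. For large electorates, interaction saves a factor of about $\sqrt m$ for Condorcet, at most logarithmic factors for Maximin, and an exponential factor for STV.

We have not optimized the logarithms, and our lower bounds, like the earlier ones, assume that $\eps$ is below a constant. Our interactive STV protocol uses $\tilde O(m)$ rounds and queries voters repeatedly. It is open how many rounds the optimal margin requires.

\appendix

\section{Margin-of-Victory Certificates}

This appendix proves two deterministic facts about STV. The first serves both upper bounds, and the second serves the interactive lower bound.

\subsection{Repairing an Elimination Order}

Name the candidates $1,\dots,m$ in a proposed order of elimination. Given a profile, let $s_t(c)$ be the score of $c\ge t$ when the active set is $\{t,\dots,m\}$. Given thresholds $0\le\theta_1\le\dots\le\theta_{m-1}$, define the \emph{record deficit}
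\[
M_t(c)=\max\{0,\ \theta_1-s_1(c),\ \dots,\ \theta_t-s_t(c)\}.
\]

\begin{lemma}[Repair certificate]\label{lem:repair}
Suppose that $\lambda,B\ge0$ satisfy
\begin{enumerate}
\item[(i)] $\theta_c-s_c(c)\ge M_c(c)-\lambda$ for every $c<m$;
\item[(ii)] $\sum_{c\ge t}M_t(c)\le B$ for every $t<m$.
\end{enumerate}
Then, for every integer $R\ge B+m(m+1)$, we can make $m$ the STV winner by adding exactly $R$ voters and changing at most $m(\lambda+m)$ original rankings.
\end{lemma}

\begin{proof}
A voter's \emph{itinerary} is the set $I$ of candidates she supports at some time under the proposed order, including $m$. In round $t$ she supports $\min(I\cap[t,m])$. Every set containing $m$ is an itinerary: rank its elements first, in increasing order.

Let $T_t=\lceil\theta_t\rceil+t$, a strictly increasing sequence of integers, and let
\[
b_t(c)=\max\{0,\ T_1+1-s_1(c),\ \dots,\ T_t+1-s_t(c)\}\le M_t(c)+m+1 .
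\]
For each $c$ and each integer $1\le i\le b_{\min\{c,m-1\}}(c)$, form the interval $[t,c]$, where $t$ is the first round with $b_t(c)\ge i$. A round $t<m$ lies in $\sum_{c\ge t}b_t(c)\le R$ intervals, and no interval starts at $m$. Greedy coloring therefore splits the intervals into $R$ possibly empty families of disjoint intervals.

For each family, add a voter whose itinerary consists of its right endpoints and $m$. She supports $c$ throughout each interval $[t,c]$ of her family. Now every active candidate has score at least $T_t+1$ in round $t$. By~(i), the number of itineraries containing $c<m$ is
\[
s_c(c)+b_c(c)\le\theta_c+\lambda+m+1\le T_c+\lambda+m.
\]

For each $c<m$, mark the $T_c$ voters who reach $c$ earliest. Then delete every $c<m$ from the itineraries of the voters not marked for it. This changes at most $m(\lambda+m)$ rankings. A deletion can only make a voter reach her later candidates sooner. So in round $t$, candidate $t$ has score exactly $T_t$, each $c$ with $t<c<m$ has at least $\min\{T_t+1,T_c\}=T_t+1$, and $m$ has at least $T_t+1$. Hence STV follows the proposed order.
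\end{proof}

Our protocols ignore $R$ fixed voters and apply the lemma to the others. Replacing the rankings of the ignored voters then plays the role of adding $R$ voters.

\subsection{A Stable Election for Approximate Majority}\label{app:gadget}

We describe an \emph{ideal election}, in which ballots have real weights. Fix an integer $\Lambda\ge1$ and $T>0$. For $0\le\ell\le\Lambda$, let
\[
k_\ell=\lceil(3/2)^{\Lambda-\ell}\rceil,\qquad\theta_\ell=(2/3)^{\Lambda-\ell}T,\qquad\text{so that}\quad T\le k_\ell\theta_\ell\le2T .
\]
Write $k=k_0$. Layer $\ell$ consists of $k_\ell$ pairs of candidates $(x^+,x^-)$. The single pair of the last layer is $(w^+,w^-)$. There are also $r=25(\Lambda+1)$ \emph{sinks}, and any number of spare candidates. The inputs are reals $h_1,\dots,h_k$, and the ballots begin as follows.
\begin{itemize}
\item \emph{Base ballots.} Each $x^s$ in layer $\ell$ has weight $\theta_\ell$ on $x^s\succ x^{-s}$. For the $j$th pair of layer $0$, this weight is $\theta_0+sh_j$ instead.
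\item \emph{Signal ballots.} Each $x^s$ in layer $\ell<\Lambda$ has weight $\theta_\ell/100$, divided equally among the ballots $x^s\succ y^{-s}$ as $(y^+,y^-)$ ranges over layer $\ell+1$.
\item \emph{Sink ballots.} Each sink has weight $1.5T$ on a ballot that starts with it.
\end{itemize}
Base and signal ballots continue with one sink, their weight being divided equally among the $r$ choices. After its sink, every ballot lists $w^+,w^-$ (unless already listed) and then the other candidates in a fixed order. Base and signal ballots weigh at most $5(\Lambda+1)T$ in total, so they bring at most $0.2T$ to each sink.

\begin{lemma}[Stability certificate]\label{lem:stable}
Let $0<\delta\le1/4$ and $\beta>0$. Suppose that $\beta\le|h_j|\le\theta_0/100$ for all $j$, and that at least $(\frac12+2\delta)k$ of the $h_j$ have sign $s$. Put $\sigma=\delta k\beta/50$. Then $w^s$ wins every election obtained from the ideal one by removing weight at most $\sigma$ and adding weight at most $\sigma$.
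\end{lemma}

\begin{proof}
Take $s=+$; the other case is the same. Note that $\sigma\le\delta T/2500$. Run STV on the modified election, and let $S_\ell$ be the first active set in which all scores are at least $1.2\theta_\ell$. Scores never decrease, so a candidate that ever reaches $1.2\theta_\ell$ belongs to $S_\ell$. In particular every sink belongs to $S_\Lambda$, and no ideal ballot moves beyond its sink up to that time.

The \emph{ideal score} of a candidate is its score from the ideal ballots at the current active set. The signal ballots of layer $\ell-1$ can give a candidate of layer $\ell\ge1$ at most
\[
\varsigma_\ell=\frac{k_{\ell-1}\theta_{\ell-1}}{100k_\ell}\in\Big[\frac{\theta_\ell}{200},\frac{\theta_\ell}{50}\Big].
\]
So, up to $S_\Lambda$, a candidate of layer $\ell$ has ideal score in $[0.99\theta_\ell,1.04\theta_\ell]$ while its partner is active. Afterwards it holds base ballots of ideal weight $2\theta_\ell$.

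Let $g_0=\beta/2$, and $g_\ell=\delta\theta_\ell/300$ for $\ell\ge1$. Thus $g_\ell\le\theta_\ell/100$. Call a pair of layer $\ell$ \emph{sound} if both of the following have weight at most $g_\ell$: the removed ballots that list one of its members before the sink, and the added ballots that support one of its members at $S_\ell$. A ballot is counted for at most one pair per layer, so at most $2\sigma/g_\ell$ pairs are unsound. This is at most $\delta k$ in layer $0$, and at most $k_\ell/4$ in the other layers.

Consider a sound pair in layer $\ell$. Both members start above $0.98\theta_\ell$, so both belong to $S_{\ell-1}$ if $\ell\ge1$. They cannot both belong to $S_\ell$, where their scores would be at most $1.05\theta_\ell$. Once one is eliminated, the other has at least $1.99\theta_\ell$. The survivor therefore belongs to $S_\ell$, and to $S_{\ell+1}$ if $\ell<\Lambda$, because $1.2\theta_{\ell+1}=1.8\theta_\ell$. Added ballots that support the survivor when its partner is eliminated still do so at $S_\ell$, so they weigh at most $g_\ell$. It follows that the survivor is $x^+$ whenever the ideal score of $x^+$ exceeds that of $x^-$ by more than $2g_\ell$ at that moment. Call a sound pair with survivor $x^+$ \emph{good}.

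We claim that at least $(\frac12+\delta)k_\ell$ pairs of layer $\ell$ are good. In layer $0$, every sound pair with $h_j>0$ is good, which suffices. Assume the claim for layer $\ell-1$. From $S_{\ell-1}$ to $S_\ell$, each good pair of that layer has $x^-$ eliminated and $x^+$ active. So each $y^+$ in layer $\ell$ receives a signal of at least $(\frac12+\delta)\varsigma_\ell$, and each $y^-$ at most $(\frac12-\delta)\varsigma_\ell$. The difference is at least $\delta\theta_\ell/100>2g_\ell$. All sound pairs of layer $\ell$ are therefore good, and they make up at least $3/4$ of the layer.

In particular, at $S_\Lambda$ the candidate $w^-$ is gone and $w^+$ has at least $1.99T$. While $w^+$ is active, a sink has ideal score at most $1.7T$, a candidate of an earlier layer at most $2.03\theta_{\Lambda-1}<1.7T$, and a spare candidate $0$. Adding $\sigma$ brings none of them to $1.99T$, so $w^+$ wins.
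\end{proof}

\section{Additional Details for Non-Interactive LDP}

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:non-upper}]
Write $\rho=\rho_m(\eps\sqrt n)$ and $R=m(m+1)$. Since $n\rho\ge1$, the claim is trivial if $n\le R$. Otherwise, ignore $R$ voters.

Let $W'$ attain $\rho$, and write $W'(y,x)=\ip{u_y}{v_x}$ with $\|v_x\|_2\le1$ and $\|u_y\|_2\le\gamma_2(W')$. For a given voter, let $x_c$ be the set of candidates she prefers to $c$. She releases the concatenation $(v_{x_c})_{c\in[m]}$, of norm at most $\sqrt m$, using Lemma~\ref{lem:djw}.

For $c\in S$, she supports $c$ in $S$ if and only if $W_m(S,x_c)=1$. Estimate the score of $c$ in $S$ by the inner product of $u_S$ with the $c$th block of the summed reports. By a union bound over at most $m2^m$ pairs $(S,c)$, with probability at least $1-\gamma$ all errors are at most
\[
\eta=n\|W_m-W'\|_\infty+O\Big(\frac{\gamma_2(W')}{\eps}\sqrt{mn\,(m+\log(1/\gamma))}\Big)=O\big(m\sqrt{\log(1/\gamma)}\cdot n\rho\big).
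\]

Run STV on the estimates, and let $\theta_t$ be the least true score in round $t$ of this run. These thresholds are nondecreasing, and all record deficits are zero. Lemma~\ref{lem:repair} applies with $\lambda=2\eta$ and $B=0$. So the output can be made the true winner by $R+m(2\eta+m)$ changes, and it is correct whenever the MoV is larger.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:non-lower}]
Let $n_0=\lfloor n/(22d)\rfloor$ and $N=\eps\sqrt{n_0}$. If $N<1$, then $\eps^2n\le44d$, and Lemma~\ref{lem:known} gives $\tn_{\STV}=\Omega(n/\sqrt d)$, which suffices. Assume $N\ge1$, and put $\rho=\rho_d(N)$. Then $\rho\ge\rho_d(\eps\sqrt n)$, and $n_0\rho\ge\sqrt{n_0}/\eps$.

\emph{Hard distributions.} Let $U,\mu,\nu,Z$ attain~\eqref{eq:dual}, and let $U_y$ denote row $y$. For rows with $\omega_y=\mu_y+\|U_y\|_1>0$, put $H_y=U_y/\omega_y$ and $h_y=\ip{H_y}{W_d(y,\cdot)}$. Then $\|H_y\|_1\le1$, $\sum_y\omega_y\le2$ and $\sum_y\omega_yh_y=\rho$. For every $f$ with $\|f\|_\infty\le1$,
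\[
\sum_y\omega_y\ip{H_y}{f}^2\le\sum_{y:\mu_y>0}\frac{\ip{U_y}{f}^2}{\mu_y}\le\|Z\|^2\sum_x\nu_xf(x)^2\le N^{-2}.
\]
The rows with $h_y\ge\rho/4$ satisfy $\sum\omega_yh_y\ge\rho/2$. Draw such a row $y$ with probability proportional to $\omega_yh_y$, and set $H'_y=\rho H_y/(80h_y)$. Then $\|H_y'\|_1\le1$ and $\ip{H'_y}{W_d(y,\cdot)}=\rho/80$, while
\begin{equation}\label{eq:info}
\E_y\ip{H'_y}{f}^2\le\sum_{y:h_y\ge\rho/4}\frac{2\omega_yh_y}{\rho}\Big(\frac{\rho}{80h_y}\Big)^2\ip{H_y}{f}^2\le\frac1{800N^2}.
\end{equation}
Let $P_y^+$ and $P_y^-$ be the positive and negative parts of $H'_y$, completed to probability distributions by mass on a new symbol $\ast$.

Use candidates $[d]\cup\{a,b,z\}$ and any spare ones. Each of the first $n_0$ voters draws from $P_y^+$, or each draws from $P_y^-$. A set $x$ becomes a ranking that lists $x$, then $a$, then $b$. The symbol $\ast$ becomes a ranking that starts $z\succ a\succ b$. This encoding does not depend on $y$.

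Fix one of these voters. Let $q(t,x)$ be the density of her message on input $x$ relative to its law on input $\ast$, so $|q-1|\le2\eps$. The densities under $P_y^\pm$ are at least $e^{-\eps}$ and differ by $\ip{H'_y}{q(t,\cdot)-1}$. Bound the Kullback--Leibler divergence by the $\chi^2$ divergence and apply~\eqref{eq:info}. Summed over the $n_0$ voters and averaged over $y$, the divergence is at most $n_0e^\eps\cdot4\eps^2/(800N^2)<0.02$. Fix $y$ achieving this bound. By Pinsker's inequality, the two laws of the messages are within total variation $0.1$.

\emph{The election.} The probabilities of drawing a set disjoint from $y$ are $\bar p\pm\rho/160$ for some $\bar p$. The other voters are the same under both hypotheses:
\begin{itemize}
\item $6n_0$ rankings starting $j\succ a\succ b$, for each $j\in y\cup\{z\}$;
\item $4n_0$ rankings starting $a\succ b$, and $4n_0+\lfloor\bar pn_0\rfloor$ starting $b\succ a$.
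\end{itemize}
So far we have used at most $22dn_0\le n$ voters. Spread the rest evenly over these $|y|+3$ rankings, adding $p$ or $p+1$ to each.

Let $X$ count the sampled sets disjoint from $y$. For small $\eps_0$, with probability at least $0.99$ the difference $X-\bar pn_0$ has the sign of the hypothesis and absolute value at least $n_0\rho/320+2$. Suppose this holds, and change at most $n_0\rho/1000\le n_0/1000$ rankings. We state the following scores up to these changes.

Candidates outside $y\cup\{a,b,z\}$ have score at most $n_0$ and are eliminated first. Then $a$ has $4n_0+p+X$ and $b$ has $4n_0+p+\bar pn_0$, each up to an error of $1$, while every other candidate has at least $6n_0+p$. So $b$ is eliminated under $P_y^+$, and $a$ under $P_y^-$. The survivor has at least $8n_0+2p$, and no other candidate exceeds $7n_0+p+1$ while it is active. Hence the survivor wins.

The MoV thus exceeds $n_0\rho/1000$. A protocol useful at that margin would output $a$ with probability above $0.8$ under one hypothesis and below $0.2$ under the other, a contradiction.
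\end{proof}

\subsection{Evaluating the Norm}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
(a) We have $W_d=W_1^{\otimes d}$ with $W_1=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Take plane vectors of squared length $2/\sqrt3$, at angles $60^\circ,0^\circ$ for the rows and $30^\circ,90^\circ$ for the columns. They show $\gamma_2(W_1)\le2/\sqrt3$, which gives both upper bounds by tensoring.

The matrix $U=\frac17\left(\begin{smallmatrix}2&2\\2&-1\end{smallmatrix}\right)$ has absolute entry sum $1$ and $\ip U{W_1}=6/7$. It has the form~\eqref{eq:dualform} with $\mu=\nu=(2/3,1/3)$ and $\|Z\|=3\sqrt3/7$. Multiply $U^{\otimes d}$ by $\min\{1,(7/(3\sqrt3))^d/N\}$ and use~\eqref{eq:dual} to obtain the lower bound.

(b) Razborov's theorem~\cite{Razborov} (see~\cite{LS} for the $\gamma_2$ form) states that $\|W_d-W'\|_\infty\le1/4$ implies $\gamma_2(W')\ge2^{\Omega(\sqrt d)}$ for large $d$. Together with $\rho_d(N)\ge1/N$ for small $d$, this gives $c_1>0$ with $\rho_d(2^{c_1\sqrt d})\ge1/4$ for all $d$.

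Tensoring solutions of~\eqref{eq:dual} shows $\rho_{d+d'}(NN')\ge\rho_d(N)\rho_{d'}(N')$. Using $r\le d$ blocks of size $\lfloor d/r\rfloor\ge d/(2r)$, we get $\rho_d(2^{c_1\sqrt{dr/2}})\ge4^{-r}$. Take $r=1+\lfloor2\log^2N/(c_1^2d)\rfloor$. If this exceeds $d$, then $\log N=\Omega(d)$ and the bound $\rho_d(N)\ge1/N$ suffices.

(c) We use a polynomial version of the small-error search of~\cite{BCWZ}. Fix $1\le r\le d$ and $z=1-1/(2d)$, so that $1-z^s\ge s/(4d)$ for $1\le s\le d$. Let $\mathsf T_k$ be the $k$th Chebyshev polynomial.

For $1\le s\le r$, take $k=\lceil3\sqrt{d/s}\rceil$. The largest zero of $\mathsf T_k$ is within $s/(4d)$ of $1$. So for some $\xi\in(0,1]$, the polynomial $p_s(u)=\mathsf T_k(1-\xi(1-u))$ vanishes at $z^s$. Also, for some $k=O(\sqrt{dr})$, the polynomial $p_0(u)=\mathsf T_k(u/z^r)/\mathsf T_k(1/z^r)$ is at most $2^{-r}$ in absolute value on $[0,z^r]$. All these polynomials equal $1$ at $u=1$ and are bounded by $1$ on $[0,1]$.

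Their product $p$ has degree $O(\sqrt{dr})$ and is bounded by $1$ on $[0,1]$. Expanding it in shifted Chebyshev polynomials shows that its coefficients have absolute sum $2^{O(\sqrt{dr})}$. The matrix $W'(y,x)=p(z^{|x\cap y|})$ is entrywise within $2^{-r}$ of $W_d$. The matrix $(z^{i|x\cap y|})$ is the $d$th tensor power of $\left(\begin{smallmatrix}1&1\\1&z^i\end{smallmatrix}\right)$, so its $\gamma_2$ norm is at most $(1+i/(2d))^d\le2^i$. Hence $\gamma_2(W')\le2^{O(\sqrt{dr})}$.

Choose $r=\lfloor c\log^2N/d\rfloor$, with $c$ small enough that $\gamma_2(W')\le\sqrt N$. Then $\rho_d(N)\le2^{-r}+N^{-1/2}$, which is trivially true if $r=0$. Since $\log N\le d$, this proves~(c).
\end{proof}

\section{Additional Details for Interactive LDP}

\subsection{The STV Protocol}

We prove Theorem~\ref{thm:int-upper} for $\gamma=1/6$. For smaller $\gamma$, run $O(\log(1/\gamma))$ independent copies, dividing the budget equally, and return the most frequent output.

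For sufficiently large constants $C_1$ and then $C_2$, set
\[
L=\lceil\log n\rceil+1,\qquad\eps'=\frac{\eps}{4L^3},\qquad\lambda=\frac{C_1L^2\sqrt n}{\eps'},\qquad R=\lceil C_2m\lambda L^4\rceil .
\]
We aim for a margin of $O(R)$, so we may assume $R<n$. Then $m\le\sqrt n\le\lambda<n$. The protocol ignores $R$ fixed voters. Let $J=\lceil\log(n/\lambda)\rceil\le L$, and let $G_j=2^j\lambda$ for $j\in[J]$.

\paragraph{Queries.} In a \emph{query of rate $p$}, each voter $v$ has a value $f_v\in[0,1]$ determined by her ranking and the transcript. The aggregator publicly samples each voter with probability $p$, using fresh randomness. Each sampled voter sends $f_v$ plus Laplace noise of scale $1/\eps'$. The sum of the messages divided by $p$ estimates $\sum_vf_v$. A sampled voter with $f_v\neq0$ is \emph{hit}.

\paragraph{Counters.} A \emph{counter of rate $p$} is fed a sequence of fewer than $m$ disjoint batches of voters, each voter carrying a value. After batch $i$, it makes a query of rate $p$ for the total value of batches $i-2^\nu+1,\dots,i$, where $2^\nu$ is the largest power of two dividing $i$. Voters outside these batches use the value zero. Each batch takes part in at most $L$ queries, and each prefix total is estimated by a sum of at most $L$ answers. The counter's \emph{reading} is the maximum of zero and all its prefix estimates so far.

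\paragraph{Weights.} Every voter starts with weight $2^{-L}$. In round $1$ she \emph{arrives} at her favorite candidate. When her current candidate is eliminated, she doubles her weight if she was hit during her stay there. If her weight is now $1$, she \emph{retires} and uses the value zero from then on. Otherwise she arrives, in the next round, at her favorite active candidate.

The voters arriving at $c$ in round $t$ form the round-$t$ \emph{batch} of $c$. Let $a_t(c)$ and $w_t(c)$ be the number and total weight of the voters at $c$ in round $t$. The aggregator does not know the batches or the weights, but each voter can compute her own.

\paragraph{Scales and stages.} Each candidate has \emph{scales} $j\in[J]$, all initially \emph{open}. Each scale $j<J$ has a \emph{weight counter} of rate $4^{-j}$. For each scale $j$, put
\[
D=\lfloor\log j\rfloor,\qquad g_d=2^{\lfloor j/2^d\rfloor}\lambda\quad(0\le d\le D+1).
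\]
Thus $g_0=G_j$ and $g_{D+1}=\lambda$. For $d\le D$, we have $g_{d+1}\le g_d/2$ and $g_{d+1}^2\ge\lambda g_d/2$. For each \emph{stage} $d=0,\dots,D$, the scale has an independent offset $U_d$, uniform on $[g_d,2g_d]$, and a \emph{stage counter} of rate $(\lambda/g_{d+1})^2\le2\lambda/g_d$. If $\hat a_i(t)$ is the reading of stage counter $i$ after round $t$, define
\[
x_d(t)=\sum_{i\le d}\big(U_i+\hat a_i(t)\big).
\]

\paragraph{Rounds.} Let $\theta_0=0$. Round $t=1,\dots,m-1$ proceeds as follows.
\begin{enumerate}
\item For each active $c$, visit its open scales $j<J$ in decreasing order. Feed the batch of $c$, with weights as values, to the weight counter of scale $j$. If the reading exceeds $G_j$, permanently close scales $1,\dots,j$ of $c$ and stop visiting.
\item For each active $c$ and each of its open scales, feed the batch, with unit values, to the stage counter with index
\[
d(t)=\min\{d:x_d(t-1)\ge\theta_{t-1}\}.
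\]
\item The \emph{virtual score} of $c$ is the minimum of $x_D(t)$ over its open scales. Eliminate a candidate of least virtual score, breaking ties in a fixed order, and let $\theta_t$ be that score.
\end{enumerate}
The last active candidate is the output.

Virtual scores never decrease, so neither does $\theta_t$. The index $d(t)$ exists because $x_D(t-1)\ge\theta_{t-1}$. It is also nondecreasing: for $d<d(t)$, we have $x_d(t)=x_d(t-1)<\theta_{t-1}\le\theta_t$. The running time is clearly polynomial.

\paragraph{Privacy.} Fix a transcript and a voter's ranking. She is hit at no more than $L$ candidates before retiring. At each of them, her batch is fed to at most $2J$ counters. So she is hit at most $2L^3$ times. Relative to always using the value zero, each hit changes the transcript density by a factor in $[e^{-\eps'},e^{\eps'}]$, and nothing else changes it. The densities for two rankings therefore differ by a factor of at most $e^{4L^3\eps'}=e^\eps$.

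\paragraph{Accuracy of the counters.} There are at most $2Jm^2\le2Ln$ queries, and every rate is at least $4^{-J}\ge1/n$. By Bernstein's inequality, with probability at least $0.99$ every query of rate $p$ has error $O(L\sqrt{n/p}/\eps')$, which is at most $\lambda/(4L\sqrt p)$. In the analysis we clip every error to this bound, altering the execution with probability at most $0.01$.

A counter then always has error at most $\lambda/(4\sqrt p)$, since true prefix totals are nondecreasing. This is $G_j/4$ for the weight counter of scale $j$, and $e_d:=g_{d+1}/4$ for stage counter $d$. Recalling that $G_J\ge n$, we see that in round $t$ of candidate $c$:
\begin{itemize}
\item[(W1)] if scale $j$ is open after Step~1, then $w_t(c)\le\frac54G_j$;
\item[(W2)] if the weight counter of scale $j$ is fed, then $w_t(c)\le\frac52G_j$, by (W1) for $j+1$;
\item[(W3)] if scale $j$ is closed, then $w_t(c)\ge\frac34G_j$.
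\end{itemize}

\paragraph{Deficits.} Fix a candidate $c$ and one of its scales. Write $a_t=a_t(c)$ and $M_t=\max\{0,\theta_1-a_1,\dots,\theta_t-a_t\}$, with $M_0=0$. Once the index $d(\cdot)$ reaches $d$ or more, the stage counters $i<d$ are never fed again. At that point define
\[
Y_d=\sum_{i<d}\big(U_i+\text{final error of stage counter }i\big),
\]
so that $Y_0=0$. Define $d(t+1)$ by the formula in Step~2 even if the scale is not used after round $t$.

\begin{lemma}\label{lem:deficit}
If the scale is used in round $t$, or if $t=0$, then for $d=d(t+1)$,
\[
Y_d\le M_t\le Y_d+U_d+e_d.
\]
In particular $M_t\le5G_j$. If moreover $\theta_t=x_D(t)$, then $\theta_t-a_t\ge M_t-\lambda$.
\end{lemma}

\begin{proof}
The lower bound is trivial for $d=0$. Otherwise let $t'\le t$ be the first round with $d(t'+1)\ge d$. All batches up to round $t'$ went to counters $i<d$. Hence $a_{t'}+Y_d=x_{d-1}(t')<\theta_{t'}$, and so $Y_d\le M_t$.

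For the upper bound, put $F_i=Y_i+U_i+e_i$. Then $F_0>0$, and $F_{i+1}-F_i\ge U_{i+1}-2e_i>0$. For $t'\le t$ and $i=d(t'+1)\le d$, all batches up to round $t'$ went to counters at most $i$. Therefore
\[
\theta_{t'}-a_{t'}\le x_i(t')-a_{t'}\le F_i\le F_d .
\]
Also $F_d\le\sum_i(2g_i+e_i)\le5g_0$. Finally, if $\theta_t=x_D(t)$, then $d=D$ and $\theta_t-a_t\ge F_D-2e_D\ge M_t-\lambda$.
\end{proof}

\paragraph{Growth of the weights.} The next lemma is where the random offsets are used.

\begin{lemma}\label{lem:weight}
The final total weight $\Phi$ satisfies $\E\Phi=O(m\lambda L^4)$.
\end{lemma}

\begin{proof}
The initial total weight is at most $1$. Eliminating $c$ increases it by the weight of the voters hit at $c$. We show that this has expectation $O(\lambda L^4)$ for each $c$.

Condition on the offsets, samples and noise of all other candidates, and consider the execution in which $c$ is exempt from elimination. Voters who reach $c$ stay there and use the value zero in all queries of other candidates. So the thresholds, the batches of $c$ and their weights in this execution do not depend on the randomness of $c$. We regard them, and hence $w_t=w_t(c)$ and $M_t$, as fixed sequences. The real execution produces the same batches while $c$ is active, and the same thresholds before the round in which $c$ is eliminated.

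A voter whose batch is fed to a counter of rate $p$ is hit by it at most $Lp$ times in expectation. By (W2), the weight counter of scale $j$ therefore contributes at most $\frac52G_jL4^{-j}\le2L\lambda$.

For the stage counters, run Step~2 of scale $j$ on the fixed sequences, ignoring closure and elimination, and halting if $d(t)$ does not exist. This agrees with the real execution for as long as the scale is used. The displayed inequality of Lemma~\ref{lem:deficit} holds for this run, with the same proof. Let
\[
q_d=\sup_I\Pr[\,Y_d\text{ is defined and }Y_d\in I\,],
\]
the supremum being over intervals of length $3g_d$. If $d(t)=d$, then $Y_d\in[M_{t-1}-3g_d,M_{t-1}]$, which is a fixed interval. Hence $\Pr[d(t)=d]\le q_d$.

Suppose that $d\ge1$ and $Y_d\in I$. Then $Y_{d-1}+U_{d-1}$ lies in a fixed interval of length $3g_d+2e_{d-1}=3.5g_d$. Consequently $Y_{d-1}$ lies in a fixed interval of length $3.5g_d+g_{d-1}\le3g_{d-1}$. Whether $Y_{d-1}$ is defined, and its value, depend only on the offsets and counters of stages below $d-1$. They are thus independent of $U_{d-1}$, whose density is at most $1/g_{d-1}$. It follows that
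\[
q_d\le q_{d-1}\cdot\frac{3.5g_d}{g_{d-1}},\qquad\text{and so}\qquad q_d\le4^d\,\frac{g_d}{G_j}.
\]
By (W1), only rounds with $w_t\le\frac54G_j$ count, and their batches weigh at most $\frac54G_j$ in total. The stage counters of scale $j$ therefore contribute at most
\[
\frac54G_j\sum_{d\le D}4^d\frac{g_d}{G_j}\cdot L\cdot\frac{2\lambda}{g_d}=O(4^DL\lambda)=O(L^3\lambda),
\]
since $4^D\le j^2\le L^2$. Summing over the $J\le L$ scales finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int-upper}]
With probability at least $0.94$, no error is clipped and $\Phi=O(m\lambda L^4)$, by Markov's inequality. Assume this, and name the candidates in the protocol's order of elimination.

At most $\Phi$ voters retire. Give each of them a ranking whose itinerary consists of the candidates she visited and $m$. Among the voters that are not ignored, the scores are now $s_t(c)=a_t(c)$ for $c<m$, and $s_t(m)\ge a_t(m)$.

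We check the hypotheses of Lemma~\ref{lem:repair}. Condition~(i) is the last statement of Lemma~\ref{lem:deficit}, applied to the scale that attains the virtual score of the eliminated candidate. For~(ii), let $j$ be the smallest open scale of $c$ in round $t$. Either $G_j=2\lambda$, or $G_j\le\frac83w_t(c)$ by (W3). So $M_t(c)\le5G_j\le10\lambda+14w_t(c)$. Summing over the active candidates gives~(ii) with $B=10m\lambda+14\Phi$. For large $C_2$, we have $R\ge B+m(m+1)$.

Thus the output can be made the STV winner by changing at most
\[
\Phi+R+m(\lambda+m)=O(m\lambda L^4)=O(m\sqrt n\,L^9/\eps)
\]
rankings. If the MoV is larger, the output is correct.
\end{proof}

\subsection{Two Lemmas on Interactive Transcripts}

Fix an interactive $\eps$-LDP protocol with $\eps\le1$. Suppose that $n'$ voters independently draw \emph{types} from a distribution $P$ on a finite set, and obtain their rankings by a fixed, possibly randomized, map. The other voters have fixed rankings. Let $Q_P$ be the law of the transcript.

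Each message depends only on its sender's input and the preceding transcript. So, given types $x_1,\dots,x_{n'}$, the transcript $t$ has a density of the form $\prod_iq_i(t,x_i)$ with respect to a fixed measure. By privacy, we can choose this measure so that $1\le q_i\le e^\eps\le1+2\eps$. In particular, $q_i(t,\cdot)$ has variance at most $\eps^2$ under every distribution of types.

For a signed measure $H$ of total mass zero, the density of $Q_{P+uH}$ with respect to $Q_P$ is
\[
\mathcal L_u=\prod_i(1+uv_i),\qquad v_i=\frac{\ip H{q_i(t,\cdot)}}{\ip P{q_i(t,\cdot)}} .
\]
Define $V_H(t)=\sum_i\ip H{q_i(t,\cdot)}^2$. This is at least $\sum_iv_i^2$ and does not involve $P$.

\begin{lemma}\label{lem:energy}
If $P+H$ and $P-H$ are distributions, then $\TV(Q_P,Q_{P+H})\le2\sqrt{\E_{Q_P}\min\{1,V_H\}}$.
\end{lemma}

\begin{proof}
Let $\eta=\E_{Q_P}\min\{1,V_H\}$. Each $|v_i|\le1$, so
\[
\frac{\mathcal L_1+\mathcal L_{-1}}2\ge\sqrt{\mathcal L_1\mathcal L_{-1}}=\prod_i\sqrt{1-v_i^2}\ge1-\min\{1,V_H\}.
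\]
Hence $Q_P$ is within total variation $\eta$ of the average of $Q_{P+H}$ and $Q_{P-H}$. These two laws have Hellinger affinity at least $1-\eta$, so they are within $\sqrt{2\eta}$ of each other. The triangle inequality gives the bound $\eta+\sqrt{\eta/2}\le2\sqrt\eta$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $\|H\|_1\le2$ and $u_*=1/(8\eps\sqrt{n'})$, and suppose that $P+uH$ is a distribution for $|u|\le u_*$. If two priors on $[-u_*,u_*]$ have the same moments of order less than $K$, then the corresponding mixtures of $Q_{P+uH}$ are within total variation $8\cdot2^{-K}$.
\end{lemma}

\begin{proof}
We have $|v_i|\le2\eps$. Let $u$ be complex with $|u|\le2u_*$ and real part $s$. Then $1+sv_i\ge1/2$, and so
\[
|1+uv_i|^2\le(1+sv_i)^2(1+4|u|^2v_i^2).
\]
Multiplying over $i$ gives $|\mathcal L_u|\le e^{1/2}\mathcal L_s$. The polynomial $s\mapsto\E_{Q_P}\mathcal L_s$ equals $1$ near zero, hence everywhere.

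For any event $E$, the polynomial $u\mapsto\E_{Q_P}[\mathcal L_u\mathbf 1_E]$ is therefore bounded by $2$ on the disc of radius $2u_*$. By Cauchy's estimate, its $i$th coefficient is at most $2(2u_*)^{-i}$ in absolute value. The two mixtures thus differ on $E$ by at most $\sum_{i\ge K}4\cdot2^{-i}=8\cdot2^{-K}$.
\end{proof}

\subsection{Lower Bounds}

In each proof, $c$ is a sufficiently small constant, and $\eps_0$ is chosen afterwards. For Condorcet and Maximin, all voters are sampled and unused candidates are ranked last.

\begin{proof}[Proof of Theorem~\ref{thm:int-lower}(a)]
Let $k=\min\{m,\lfloor\eps^2n\rfloor\}$. If $k<2$, Lemma~\ref{lem:known} suffices. Otherwise put $\alpha=c\sqrt{k/n}/\eps\le c$.

A type is a vector $x\in\{\pm1\}^k$. It ranks the candidates $i$ with $x_i=1$ above those with $x_i=-1$, each group in uniformly random order. Let $P$ be uniform, and let $H_j=\alpha x_jP$. By Bessel's inequality, $\sum_jV_{H_j}\le n\alpha^2\eps^2=c^2k$. Lemma~\ref{lem:energy} and Jensen's inequality show that $\TV(Q_P,Q_{P+H_j})\le2c$ on average over $j$. So for uniform $j$, a protocol outputs $j$ under $P+H_j$ with probability at most $1/k+2c<0.8$.

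Under $P+H_j$, every expected pairwise margin of $j$ is at least $\alpha n/2$. Since $\alpha^2n=c^2k/\eps^2$, Hoeffding's inequality shows that all of them are at least $\alpha n/4$ with probability at least $0.99$. Then $j$ is the Condorcet winner, with MoV at least $\alpha n/8$. Hence $\ti_{\mathrm{Condorcet}}>\alpha n/8=\Omega(\min\{n,\sqrt{mn}/\eps\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int-lower}(b)]
Let $k=\min\{\lfloor m/2\rfloor,\lfloor\eps\sqrt n\rfloor\}$. If $k<4$, Lemma~\ref{lem:known} suffices. Otherwise put $\alpha=ck/(\eps\sqrt n)\le c$, and take disjoint sets $A,B$ of $k$ candidates each.

A type is a vector $x\in\{\pm1\}^{A\cup B}$, which splits these sets into $A^\pm$ and $B^\pm$. With probability $2/3$ it gives the ranking $A^+\succ B^-\succ A^-\succ B^+$, each group in uniformly random order. Otherwise it ranks $B$ first, in a uniformly random cyclic shift of a fixed order, followed by $A$ in uniformly random order.

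For $z\in B^A$, let $P_z$ have density $\prod_{a\in A}(1+\alpha x_ax_{z_a})$ with respect to the uniform distribution. Given $a$ and the other coordinates $z_{-a}$, let $P^0$ be the distribution with the factor of $a$ omitted. Put $H_{a,b}=\alpha x_ax_bP^0$ and $P^b=P^0+H_{a,b}$. Thus $P^b=P_z$ for $z_a=b$.

\emph{The winner under $P^0$.} For $a'\in A$ and $b\in B$,
\[
\Pr[b\succ a']=\tfrac23\Pr[x_{a'}=x_b=-1]+\tfrac13=\tfrac12+\tfrac16\E[x_{a'}x_b].
\]
So each $a'\ne a$ has expected margin $-\alpha n/3$ against $z_{a'}$. All other expected margins between $A$ and $B$, and those within $A$, are zero. Each $b\in B$ loses to its cyclic predecessor by $(1-2/k)n/3\ge\alpha n/3$ in expectation.

Since $\alpha^2n=c^2k^2/\eps^2$, with probability at least $0.99$ all margins are within $\alpha n/12$ of their means. Then $a$ leads in Maximin score by at least $\alpha n/6$. One changed ranking reduces this lead by at most $4$, so $a$ wins with MoV at least $\alpha n/24$.

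\emph{Indistinguishability.} Fix $z$ and define
\[
\psi_{a,b}=\frac{x_ax_b}{1+\alpha x_ax_{z_a}},\qquad\text{so that}\qquad\ip{H_{a,b}}{q}=\alpha\,\E_{P_z}[\psi_{a,b}\,q].
\]
Under $P_z$, the vector $x_B$ is uniform. Given $x_B$, the variables $x_a/(1+\alpha x_ax_{z_a})$ are independent, with mean $0$ and variance $1/(1-\alpha^2)\le2$. So the $k^2$ functions $\psi_{a,b}$ are centered and orthogonal. By Bessel's inequality, for every $z$ and every transcript,
\begin{equation}\label{eq:bessel}
\sum_{a,b}V_{H_{a,b}}\le2n\alpha^2\eps^2=2c^2k^2 .
\end{equation}

Choose $a,z_{-a},b,b'$ independently and uniformly, and let $\E$ denote the average over them. Write $Q^0,Q^b$ for the transcript laws under $P^0,P^b$. Put $f_b=\min\{1,V_{H_{a,b}}\}$ and $\eta=2c^2$. By~\eqref{eq:bessel}, we have $\E\,\E_{Q^b}f_{b'}\le\eta$.

Lemma~\ref{lem:energy} now shows that $Q^b$ is on average within $2\sqrt\eta$ of the transcript law under $P^0+H_{a,b}+H_{a,b'}$. By symmetry so is $Q^{b'}$, and hence $\E\,\TV(Q^b,Q^{b'})\le4\sqrt\eta$. It follows that
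\[
\E\,\E_{Q^b}f_b\le\E\,\E_{Q^{b'}}f_b+4\sqrt\eta\le\eta+4\sqrt\eta .
\]
Apply Lemma~\ref{lem:energy} once more, to $P^b$ and $-H_{a,b}$. This gives $\E\,\TV(Q^b,Q^0)\le2\sqrt{\eta+4\sqrt\eta}\le0.1$.

Under $Q^b=Q_{P_z}$, the transcript is independent of $a$, so the output equals $a$ with probability at most $1/k$. Under $Q^0$ it therefore equals $a$ with probability at most $0.35$. Hence $\ti_{\mathrm{Maximin}}>\alpha n/24=\Omega(\min\{n,m\sqrt n/\eps\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int-lower}(c)]
Use the ideal election of Appendix~\ref{app:gadget}, with the largest $\Lambda$ for which
\[
k\le c\min\{m,\ \eps\sqrt n/\log^4n\}.
\]
If there is no such $\Lambda$, or if $k$ is below a large constant, Lemma~\ref{lem:known} gives the claim up to a factor $O(\log^4n)$. Assume otherwise. The election has $O(k)\le m$ candidates besides the spare ones. Choose $T=\Theta(n/\log k)$ so that the total weight is $n$.

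Let $n'=\lfloor2k\theta_0\rfloor=\Theta(T)$ sampled voters stand for the base ballots of layer $0$. Each picks pair $j$ and sign $s$ with probability $1/(2k)+su_j$, and then a uniformly random sink. This corresponds to the inputs $h_j=2k\theta_0u_j$. Round the weights of the other $O(k^2\log k)$ ballots to obtain $n-n'$ fixed voters, who do not depend on $u$.

\emph{Priors.} Let $K$ be the least odd integer that is at least $\log(800k)$. Let $u_*=1/(8\eps\sqrt{n'})$, which is at most $1/(200k)$ by the choice of $k$. Draw the $u_j$ independently as $u_*(2i-K)/K$, where $i\sim\mathrm{Bin}(K,1/2)$ is conditioned to be even under one hypothesis and odd under the other.

The $K$th finite difference annihilates polynomials of degree below $K$, so the two priors share those moments. Switch the coordinates one at a time, applying Lemma~\ref{lem:moments} with the others fixed. The two transcript laws are within total variation $8k2^{-K}\le0.01$.

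\emph{Winners.} Under the two priors,
\[
\Pr[u_j>0]=\frac12\pm2^{-K}\binom{K-1}{(K-1)/2},
\]
and the deviation from $1/2$ is at least $1/(2K)$. Put $\delta=1/(8K)$. For large $k$, with probability at least $0.99$ at least $(\frac12+2\delta)k$ of the $h_j$ have the sign favored by the hypothesis. Also $\beta\le|h_j|\le\theta_0/100$ for $\beta=2k\theta_0u_*/K$. Lemma~\ref{lem:stable} therefore applies with
\[
\sigma=\frac{\delta k\beta}{50}=\Theta\Big(\frac{k\sqrt n}{\eps K^{5/2}}\Big).
\]

It remains to compare the actual profile with the ideal election in $\ell_1$ distance. Rounding contributes $O(k^2K)$, which is at most $\sigma/4$ for small $c$. The sampled voters use $2kr$ ballots, so they contribute at most $\sqrt{2krn'}+1=O(\sqrt{kn})$ in expectation. For large $k$, this contribution is at most $\sigma/4$ with probability at least $0.99$.

So with probability at least $0.98$, the winner is $w^+$ under one hypothesis and $w^-$ under the other, with MoV greater than $\sigma/2$. A protocol useful at that margin would identify the hypothesis with probability above $0.8$, which is impossible. Hence $\ti_{\STV}>\sigma/2=\tilde\Omega(\min\{n,m\sqrt n/\eps\})$.
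\end{proof}

\end{document}
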